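\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,array}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}

\title[Real birational involutions]{A short proof of the classification of\\ real birational involutions of the plane}
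\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Mangolte, Yasinsky and Zimmermann divided the birational involutions of the real projective plane into $12$ classes. We give a short proof of their theorem, which uses neither Sarkisov links nor birational rigidity. The classes are told apart by the fixed curve and by the topology of two real surfaces, the quotient by the involution and the twist by it. We also show that the two classes which overlap do not coincide, a question that was left open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{From four classes to twelve}
The study of involutions in the plane Cremona group began with Bertini. Over $\C$, it was completed by Bayle and Beauville \cite{BB}: there are linear, de Jonqui\`eres, Geiser and Bertini involutions, and the fixed curve determines the conjugacy class. Examples of Trepalin \cite{Tre} and Yasinsky \cite{Yas} showed that both statements fail over $\R$. The full real list was then found by Cheltsov, Mangolte, Yasinsky and Zimmermann \cite{CMYZ}. See \cite{Man} for a survey, and \cite{Gao} for recent work on conjugacy inside one of the classes. The purpose of this paper is to give a simpler proof of the Main Theorem of \cite{CMYZ}.

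\subsection{Regularisation and fixed curves}
An involution in $\Bir(\p^2_\R)$ becomes a biregular involution $\tau$ on some smooth projective $\R$-rational surface $S$. The pair $(S,\tau)$ is called a \emph{regularisation}, and we put $G=\langle\tau\rangle$. Conjugacy of involutions amounts to $G$-birational equivalence of their regularisations over $\R$. The \emph{fixed curve} $F(\tau)$ is the union of the geometrically irrational curves that $\tau$ fixes pointwise. A $G$-equivariant conic bundle $S\to\p^1_\R$ is \emph{$G$-minimal} if $\Pic(S)^G\simeq\Z^2$, and \emph{$G$-exceptional} if it has a real section.

\subsection{Classification}
The involutions named below are those of \cite{CMYZ}. Their definitions are recalled in Sections~\ref{sec:Trepalin}, \ref{sec:dP} and~\ref{sec:dJ}.

\begin{maintheorem*}[\cite{CMYZ}]
Every involution in $\Bir(\p^2_\R)$ has a regularisation $(S,\tau)$ in one of the following classes, where $n\geqslant1$ and $g\geqslant1$.
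\begin{itemize}
\item[($\mathfrak L$)] $S=\p^2_\R$, and $\tau$ is $[x:y:z]\mapsto[x:y:-z]$.
\item[($\mathfrak Q$)] $S$ is a quadric in $\p^3_\R$, and $\tau$ fixes no point of $S(\R)$.
\item[($\mathfrak T_{4n}$)] $\tau$ is a $0$-twisted Trepalin involution of a $G$-minimal conic bundle with $4n$ singular fibres.
\item[($\mathfrak T'_{4n+2}$)] $\tau$ is a $1$-twisted Trepalin involution of a $G$-minimal conic bundle with $4n+2$ singular fibres.
\item[($\mathfrak T''_{4n}$)] $\tau$ is a $2$-twisted Trepalin involution of a $G$-minimal conic bundle with $4n$ singular fibres.
\item[($\mathfrak B_4$)] $\tau$ is the Bertini involution of a del Pezzo surface of degree $1$ with $\Pic(S)^G\simeq\Z$.
\item[($\mathfrak G_3$)] $\tau$ is the Geiser involution of a del Pezzo surface of degree $2$ with $\Pic(S)^G\simeq\Z$.
\item[($\mathfrak K_1$)] $\tau$ is a Kowalevskaya involution of a del Pezzo surface of degree $2$ with $\Pic(S)^G\simeq\Z$.
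\item[($\mathfrak{dJ}_g$)] $\tau$ is a de Jonqui\`eres involution of a $G$-minimal $G$-exceptional conic bundle with $2g+2$ singular fibres.
\item[($\mathfrak I_g$)] $\tau$ is a $0$-twisted Iskovskikh involution of a $G$-minimal non-$G$-exceptional conic bundle with $2g+2$ singular fibres.
\item[($\mathfrak I'_g$)] The same, with a $1$-twisted Iskovskikh involution and $2g+3$ singular fibres.
\item[($\mathfrak I''_g$)] The same, with a $2$-twisted Iskovskikh involution and $2g+4$ singular fibres.
\end{itemize}
The curve $F(\tau)$ is empty in the first five cases. It is non-hyperelliptic of genus $4$ for $\mathfrak B_4$, non-hyperelliptic of genus $3$ for $\mathfrak G_3$, of genus $1$ for $\mathfrak K_1$, and hyperelliptic of genus $g$ in the last four cases.

Involutions from different classes (different values of $n$ or $g$ included) are never conjugate in $\Bir(\p^2_\R)$, unless the classes are $\mathfrak{dJ}_1$ and $\mathfrak I_1$. These two classes have common elements.
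\end{maintheorem*}

Here a curve of genus $1$ with a double cover of $\p^1_\R$ counts as hyperelliptic. It is asked in \cite{CMYZ} whether $\mathfrak{dJ}_1=\mathfrak I_1$. One of our invariants gives the answer.

\begin{corollary*}
Neither of the classes $\mathfrak{dJ}_1$ and $\mathfrak I_1$ contains the other.
\end{corollary*}

\subsection{The proof and its sources}
In \cite{CMYZ}, the classes are separated by means of the classification of Sarkisov links and the rigidity theorems of Segre, Manin and Iskovskikh. The proof that the list is complete relies on normal forms of conic bundles, the Witt ring of $\R(t)$, conjugacy classes in the Weyl group of type $\mathrm D_5$, and earlier case studies of real del Pezzo surfaces.

We use none of this. Beyond textbook facts on surfaces, we need the equivariant Minimal Model Program, Comessatti's theorem, Tsen's theorem and the Lefschetz fixed point formula. There are four main points.
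\begin{enumerate}
\item If $\sigma$ is the complex conjugation on $S$, then $\sigma\tau$ is a second real structure. Counting components of its real locus, and of the real locus of $S/G$, separates almost all the classes that the fixed curve does not. An Euler characteristic separates the rest.
\item A conic bundle with a non-trivial action on the base is determined birationally by two subsets of a circle. The Trepalin involutions are read off from their relative position.
\item A fixed rational curve of self-intersection $0$ is a fibre of a pencil on whose base $\tau$ acts non-trivially. This replaces the theory of quadratic forms.
\item One inequality between traces removes all superfluous del Pezzo surfaces.
\end{enumerate}

Several ingredients are borrowed. The definitions, Example~\ref{ex:overlap}, the passage to the quotient in Section~\ref{sec:Trepalin} (see also \cite{Tre}), the blow-up of a fixed point in degree $4$, the $(-1)$-curves used in Proposition~\ref{prop:K}, and the idea of changing the fibration when the fixed curve is rational all come from \cite{CMYZ}. Lemma~\ref{lem:conics} is classical, see \cite[\S4]{Kol}. Traces on the Picard group are used throughout \cite{DI,Yas}. Twisting is a standard tool in equivariant geometry \cite{DR}, and the birational invariance of fixed points is the principle of \cite{KS}. Lemma~\ref{lem:crepant} is a form of Castelnuovo's method of adjoint systems, for which see \cite{BPV,Pan}. The results of \cite{CMYZ} on conjugacy inside a single class are not part of the Main Theorem, and we do not discuss them.

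\section{Equivariant Minimal Model Program}

All surfaces are real, geometrically rational, smooth and projective. An affine equation stands for any such model on which $\tau$ is biregular. We write $\sigma$ for the complex conjugation on $S(\C)$, and set $\Gamma=\langle\sigma,\tau\rangle\simeq(\Z/2)^2$. If $S(\R)\ne\varnothing$, then $\Pic(S)^G=\Pic(S_\C)^\Gamma$. The topological Euler characteristic is denoted by $\chi$.

\subsection{Minimal models}
We quote two classical results.

\begin{theorem}[{\cite{Isk}, \cite[\S2.2]{KM}}]\label{thm:MMP}
Every involution in $\Bir(\p^2_\R)$ has a regularisation that is either a del Pezzo surface with $\Pic(S)^G\simeq\Z$ or a $G$-minimal conic bundle over $\p^1_\R$. Any equivariant morphism $S\to\p^1_\R$ whose general complex fibre is $\p^1$ becomes a $G$-minimal conic bundle after equivariant contractions in its fibres.
\end{theorem}

A conic bundle is $G$-minimal exactly when the two components of each singular fibre are exchanged by some element of $\Gamma$.

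\begin{theorem}[{Comessatti; see \cite[\S3]{Kol} and \cite[\S2]{BM}}]\label{thm:Com}
A surface $S$ is $\R$-rational if and only if $S(\R)$ is non-empty and connected. In this case $S$ has a real birational morphism onto $\p^2_\R$, onto the quadric $Q_{3,1}=\{x^2+y^2+z^2=w^2\}$, or onto a Hirzebruch surface.
\end{theorem}

\begin{remark}\label{rem:local}
An involution is linearisable near a fixed point. So the fixed scheme $S^\tau$ is smooth, and $\tau$ acts by $-1$ on the normal bundle of a fixed curve. In particular, if $\tau$ fixes pointwise a reduced component of a fibre of an equivariant morphism $S\to\p^1$, then it acts non-trivially on the base.
\end{remark}

\subsection{Conics over $\R(t)$}
For $f\in\R(t)^*$, let $I(f)$ be the closure of the set $\{f<0\}$ in the circle $\p^1(\R)$. It is either the whole circle or a finite union of disjoint closed arcs. Let $Q_f$ be the conic $x^2+y^2+fz^2=0$ over $\R(t)$.

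\begin{lemma}\label{lem:conics}\leavevmode
\begin{enumerate}
\item Every smooth conic over $\R(t)$ is isomorphic to some $Q_f$.
\item If $I(f_1)=I(f_2)$, then a linear substitution in $x,y$ transforms $Q_{f_1}$ into $Q_{f_2}$.
\item Let $\pi\colon X\to\p^1_\R$ be a conic bundle with generic fibre $Q_f$. Then $\pi(X(\R))=I(f)$, and the components of $X(\R)$ are the preimages of the components of $I(f)$. The ends of $I(f)$ correspond to the real fibres with two conjugate components. There is a real section if and only if $I(f)=\p^1(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Tsen's theorem, the conic contains two distinct conjugate $\C(t)$-points. On the line joining them, its equation is a multiple of $x^2+y^2$. This gives (1). In (2), the function $f_1/f_2$ is nowhere negative. Factoring it, we find $f_1/f_2=\varphi\bar\varphi$ with $\varphi\in\C(t)$, and we multiply $x+iy$ by $\varphi$.

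For (3), note that the real locus of each fibre is connected or empty. If it is non-empty, it contains a smooth point of the fibre, where $\pi$ is open, unless the fibre has conjugate components. In that case the node is the only real point, and $\pi$ has the form $\pm(x^2+y^2)$ near it. Thus $\pi(X(\R))$ is a closed set without isolated points, and its ends are as stated. It agrees with $I(f)$ outside a finite set, hence everywhere. Finally, if $I(f)=\p^1(\R)$, we may take $f=-1$ by (2), and there is a section. The converse is clear.
\end{proof}

\subsection{The twisted real structure}
Let $S^\dagger$ be the surface $S_\C$ equipped with the real structure $\sigma\tau$. Thus $S^\dagger(\R)$ is the set of fixed points of $\sigma\tau$, and $S(\R)\cap S^\dagger(\R)=S(\R)^\tau$. A \emph{pointless conic} is a real form of $\p^1$ without real points.

\begin{definition}
We attach three integers to $(S,\tau)$:
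\begin{itemize}
\item $q(\tau)$ is the number of components of the real locus of a smooth projective model of $S/G$;
\item $\psi(\tau)$ is the number of components of $S^\dagger(\R)$ that do not meet $F(\tau)$;
\item $\mu(\tau)$ is the number of components of $S^\dagger(\R)$ that contain a fixed point of $\tau$, plus the number of pointless conics in $S^\tau$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:invariants}
The real curve $F(\tau)$ and the numbers $q$, $\psi$, $\mu$ are $G$-birational invariants.
\end{lemma}

\begin{proof}
Blowing up does not change the number of components of a real locus, which settles the case of $q$. For the others, it is enough to consider the blow-up $\widetilde S\to S$ of one $\Gamma$-orbit. The fixed curves on $S$ are smooth, hence isomorphic to their strict transforms. A new fixed curve is rational, and if it is $\sigma$-invariant, then it lies over a real point and is $\p^1_\R$. So $F(\tau)$ and the pointless conics in the fixed locus do not change.

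The map $\widetilde S^\dagger(\R)\to S^\dagger(\R)$ is surjective with connected fibres, so it is bijective on components. Every fixed point of $\tau$ in $S^\dagger(\R)$ has a fixed preimage in $\widetilde S^\dagger(\R)$, because a linear involution of the real tangent plane has a real eigenvector.
\end{proof}

\section{Involutions on quadric surfaces}

For the linear involution, $S/G$ is rational, $S^\dagger\simeq\p^2_\R$, and the fixed locus is a real line and a real point. Hence $q=\psi=\mu=1$ on the class $\mathfrak L$.

\begin{lemma}\label{lem:quadric}
Let $\tau$ be an involution of a smooth quadric $S\subset\p^3_\R$ with real points. If $\tau$ fixes a real point, then $\tau\in\mathfrak L$. Otherwise $\tau\in\mathfrak Q$, $F(\tau)=\varnothing$ and $\psi(\tau)=0$.
\end{lemma}

\begin{proof}
The involution extends to $\p^3_\R$, so its fixed curves are lines or conics. Projection from a real fixed point conjugates $\tau$ to an involution in $\PGL_3(\R)$, and all of these are conjugate.

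Suppose that there is no real fixed point. We have to show that $S^\dagger(\R)=\varnothing$. If $S=Q_{3,1}$, then $\tau$ fixes a point inside the ball bounded by $S(\R)$. Taking this point as the centre, we see that $\tau$ is an orthogonal involution of the sphere without fixed points. So it is the antipodal map, and $S^\dagger$ is the quadric $x^2+y^2+z^2+w^2=0$.

If $S=\p^1_\R\times\p^1_\R$, then $\tau$ does not exchange the factors, since otherwise it would fix the graph of a real automorphism. So it acts on one of the factors without real fixed points, that is, as $u\mapsto-1/u$ in a suitable coordinate. The map $u\mapsto-1/\bar u$ has no fixed points.
\end{proof}

\section{Trepalin involutions}\label{sec:Trepalin}

\subsection{Construction}
Take real numbers $\epsilon_1<\dots<\epsilon_{2r}$ and $\lambda_1<\lambda_2$, and put $f=\prod_i(t-\epsilon_i)$. Consider the surface
\begin{equation}\label{eq:T}
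x^2+y^2+f(t)=0,\qquad w^2+(t-\lambda_1)(t-\lambda_2)=0,
\end{equation}
on which $\tau$ changes the sign of $w$. Let $e$ be the number of those $\lambda_j$ that are roots of $f$.

\begin{definition}\label{def:T}
We call $\tau$ an \emph{$e$-twisted Trepalin involution} if $r\geqslant1$ when $e=0$, $r\geqslant2$ when $e>0$, and the numbers are in one of the following seven positions.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|}
\hline
 & \text{(A)} & \text{(B)} & \text{(C)}\\ \hline\hline
e=0 & \epsilon_1<\lambda_1<\lambda_2<\epsilon_2 & \lambda_1<\epsilon_1<\lambda_2<\epsilon_2 & \\ \hline
e=1 & \epsilon_1<\lambda_1<\lambda_2=\epsilon_2 & \lambda_1<\epsilon_1<\lambda_2=\epsilon_2 & \epsilon_1<\lambda_1<\epsilon_2<\epsilon_3=\lambda_2\\ \hline
e=2 & \epsilon_1=\lambda_1<\lambda_2=\epsilon_2 & & \epsilon_1=\lambda_1<\epsilon_2<\epsilon_3=\lambda_2\\ \hline
\end{array}
\]
The three rows define the classes $\mathfrak T_{4r}$, $\mathfrak T'_{4r-2}$ and $\mathfrak T''_{4r-4}$.
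\end{definition}

\begin{lemma}\label{lem:Tmodel}
An $e$-twisted Trepalin involution acts on a $G$-minimal conic bundle with $4r-2e$ singular fibres. It has $F(\tau)=\varnothing$, $q(\tau)=r$, $\mu(\tau)=2-e$ and $\psi(\tau)>0$.
\end{lemma}

\begin{proof}
Choose coordinates on the $t$-line in which the double cover defined by $w$ is $[s_0:s_1]=[u_0^2:u_1^2]$. As a binary form of degree $2r$, the polynomial $f$ equals $s_0^{e_0}s_1^{e_1}f_0(s_0,s_1)$, where $e_j\in\{0,1\}$, $e_0+e_1=e$, and the roots of $f_0$ are real, simple and different from $0$ and $\infty$. Dividing $x$ and $y$ by $u_0^{e_0}u_1^{e_1}$, we obtain the smooth conic bundle
\[
S\colon\quad X^2+Y^2+f_0(u_0^2,u_1^2)Z^2=0
\]
in a $\p^2$-bundle over the $u$-line. Near the fibre $u_j=0$, the involution is
\[
(u_j,[X:Y:Z])\mapsto\big(-u_j,[(-1)^{e_j}X:(-1)^{e_j}Y:Z]\big).
\]
There are $4r-2e$ singular fibres, each with components $X=\pm iY$. They lie over real or purely imaginary values of $u_0/u_1$, and their components are exchanged by $\sigma$ or by $\sigma\tau$, respectively. So the bundle is $G$-minimal.

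The fibre $u_j=0$ is smooth. It is fixed pointwise if $e_j=0$, and its only fixed points are the non-real points $Z=0$ if $e_j=1$. Thus $F(\tau)=\varnothing$. Each of the $2-e$ fixed fibres is either a pointless conic, or has a circle of real points, which lies in one component of $S^\dagger(\R)$.

On $S^\dagger(\R)$ the functions $x,y,t$ are real and $w$ is purely imaginary. So $t$ maps $S^\dagger(\R)$ into the bounded set $I(f)\setminus(\lambda_1,\lambda_2)$, in which $\lambda_1$ cannot be joined to $\lambda_2$. Hence two fixed fibres never meet the same component, and $\mu=2-e$. Since $\lambda_2<\epsilon_{2r}$, every $t$ slightly smaller than $\epsilon_{2r}$ is attained on $S^\dagger(\R)$, so $\psi>0$. Finally, $S/G$ is given by the first equation of \eqref{eq:T}, so $q=r$ by Lemma~\ref{lem:conics}.
\end{proof}

\subsection{Classification of Trepalin involutions}

\begin{proposition}\label{prop:T}
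Let $\pi\colon S\to B=\p^1_\R$ be an equivariant conic bundle, where $S$ is $\R$-rational and $\tau$ acts non-trivially on $B$. Then $\tau$ belongs to $\mathfrak L$ or $\mathfrak Q$, or is conjugate to a Trepalin involution.
\end{proposition}

\begin{proof}
Let $\omega\colon B\to B/G=\p^1_\R$ be the quotient map and $t$ a coordinate on $B/G$. Write $\R(B)=\R(t)(w)$ with $w^2+h(t)=0$. Then $\R(S)=\R(S)^G(w)$. So $\R(S)^G$ is the function field of a curve over $\R(t)$ that becomes the generic fibre of $\pi$ over $\R(B)$. This curve is a conic, and by Lemma~\ref{lem:conics} the surface $S$ is $G$-birational to
\[
x^2+y^2+f(t)=0,\qquad w^2+h(t)=0,
\]
with $\tau$ changing the sign of $w$. Put $I=I(f)$ and $J=I(h)=\omega(B(\R))$. We may replace $f$ by any function with the same set $I$. If $I$ is the whole circle, we take $f=-1$. Then $S$ is $G$-birational to $\p^1_\R\times B$, and Lemma~\ref{lem:quadric} applies. So assume that $I$ is a union of $r$ arcs. We call the components of its complement \emph{gaps}.

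The set $A=\pi(S(\R))=I(f\circ\omega)$ is non-empty, connected and $\tau$-invariant. So it is the whole circle $B(\R)$, or an arc containing a fixed point of $\tau$. If $\tau$ had no fixed point on $B(\R)$, we would get $A=B(\R)$ and $I\supset\omega(A)=\p^1(\R)$, which we have excluded. Hence $J$ is an arc whose ends are the branch points of $\omega$, and $J$ determines $h$ up to squares. Moreover, the set
\[
N=\omega(A)=\overline{\operatorname{int}I\cap\operatorname{int}J}
\]
is an arc containing an end $\lambda$ of $J$. Let $\lambda'$ be the other end of $J$, and let $I_1$ be the arc of $I$ that contains $N$.

Suppose that $r=1$ and that $I$ and $J$ have a common end. Move it to $t=\infty$, so that $h=-t$ and $f=\pm(t-a)$. Then $S$ is given by $x^2+y^2=\pm(w^2-a)$. For $a\ne0$ this is a smooth quadric. For $a=0$ the functions $x/w$, $y/w$, $w$ identify it with the product of a conic and a line, on which $\tau$ is biregular. In both cases Lemma~\ref{lem:quadric} applies.

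From now on, $r\geqslant2$ whenever $I$ and $J$ have a common end. We orient the circle and put $t=\infty$ in the gap preceding $I_1$, so that $I_1=[\epsilon_1,\epsilon_2]$. There are three cases. In the last two $N\ne J$, so $N$ runs from $\lambda$ to an end $\epsilon$ of $I_1$, and the rest of $\operatorname{int}J$ lies in the gap adjacent to $\epsilon$.
\begin{itemize}
\item[(A)] $N=J$. Then $J\subset I_1$. If they share exactly one end, choose the orientation in which this end is $\epsilon_2$.
\item[(B)] $N\ne J$ and $\lambda'\notin I$. Choose the orientation in which $\epsilon=\epsilon_1$, and put $\infty$ just before $\lambda'$. Then $\lambda'<\epsilon_1<\lambda\leqslant\epsilon_2$.
\item[(C)] $N\ne J$ and $\lambda'\in I$. Then $\lambda'$ is an end of $I$, so $r\geqslant2$. Choose the orientation in which $\epsilon=\epsilon_2$. Then $\epsilon_1\leqslant\lambda<\epsilon_2<\epsilon_3=\lambda'$.
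\end{itemize}
In each case $\infty\notin I\cup J$, so the equations take the form \eqref{eq:T}. The three cases are the three columns in Definition~\ref{def:T}.
\end{proof}

\section{Bertini, Geiser and Kowalevskaya involutions}\label{sec:dP}

In this section $S$ is an $\R$-rational del Pezzo surface of degree $d$ with $\Pic(S)^G\simeq\Z$. For its anticanonical models we refer to \cite[III.3.5]{KolRC}.

If $d=9$, then $S=\p^2_\R$. If $d=8$, then $S_\C$ is not the blow-up of a point of $\p^2$, whose $(-1)$-curve would be $\Gamma$-invariant. So $S$ is a quadric. Suppose that $d\leqslant7$. Then $S_\C$ contains a $(-1)$-curve $L$, so $K_S$ is primitive and generates $\Pic(S)^G$. Hence
\begin{equation}\label{eq:div}
\text{$d$ divides the anticanonical degree of every $\Gamma$-invariant divisor.}
\end{equation}
Applying this to $\sum_{\gamma\in\Gamma}\gamma L$, we get $d\in\{1,2,4\}$.

\subsection{A trace inequality}
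Let $V=K_S^\perp\subset\Pic(S_\C)\otimes\Q$. It has dimension $9-d$. We let $\sigma$ act on $V$ by sending a curve to its conjugate, which is minus its action on cohomology. The Lefschetz formula gives
\begin{equation}\label{eq:Lef}
\chi(S(\R))=1-\tr(\sigma|V),\qquad \chi(S^\rho)=3+\tr(\rho|V)
\end{equation}
for every involution $\rho$ of $S_\C$.

\begin{lemma}\label{lem:trace}
If $\tr(\tau|V)\geqslant0$, then $\sigma=-\tau$ on $V$.
\end{lemma}

\begin{proof}
Since $V^\Gamma=0$, the subspace $V^\tau$ lies in the $(-1)$-eigenspace $V^-$ of $\sigma$. Since $S(\R)$ is connected, we have $\chi(S(\R))\leqslant2$, that is, $\tr(\sigma|V)\geqslant-1$. Therefore
\[
\frac{9-d}{2}\leqslant\dim V^\tau\leqslant\dim V^-\leqslant\frac{10-d}{2}.
\]
Both dimensions are integers, so $V^\tau=V^-$. As $\sigma$ and $\tau$ commute, the lemma follows.
\end{proof}

\subsection{Degree four}

\begin{proposition}\label{prop:dP4}
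If $d=4$, then $S$ is $G$-birational to a $G$-minimal conic bundle.
\end{proposition}

\begin{proof}
The surface $S$ is an intersection of two quadrics in $\p^4_\R$, and $\tau$ acts linearly with real eigenspaces. A real $\tau$-invariant plane contains no curve of $S$. Indeed, such curves lie in a conic, so their union would be $\Gamma$-invariant of degree at most $2$, contrary to \eqref{eq:div}.

Suppose that the fixed locus of $\tau$ in $\p^4$ is a plane and a line. The plane meets $S$ in a finite intersection of two conics, which is reduced by Remark~\ref{rem:local}. So $\chi(S^\tau)\geqslant4$. By \eqref{eq:Lef} and Lemma~\ref{lem:trace}, $\sigma\tau=-1$ on $V$. Then the class $L+\sigma\tau L$ is proportional to $K_S$ and has degree $2$, which is impossible.

So $\tau$ is a reflection $x_0\mapsto-x_0$. An anti-invariant quadric is divisible by $x_0$ and cannot contain $S$. Thus $S=\{x_0^2=q_1,\ q_2=0\}$ for quadratic forms $q_1,q_2$ in $x_1,\dots,x_4$. The quadric $S/G=\{q_2=0\}$ is smooth, because $S$ is. It has real points and Picard rank $1$, so it is $Q_{3,1}$. If $S(\R)$ were contained in the chart $x_0=1$, it would be a subset of the cone $\{q_2=0\}\subset\R^4\setminus\{0\}$, symmetric about the origin. It would then meet both halves of the cone and be disconnected. Hence $\tau$ fixes a real point $p$.

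Consider the pencil of hyperplane sections containing the tangent plane at $p$. It has no fixed curve, by the first paragraph. Its members are singular at $p$ and have self-intersection $4$. So on the blow-up of $p$ it becomes a base point free pencil $|D|$ with $D^2=0$ and $K\cdot D=-2$. Its general member is $\p^1$, and Theorem~\ref{thm:MMP} applies.
\end{proof}

\subsection{Degrees one and two}
For $d=1$ and $d=2$, the surface $S$ is given by an equation $w^2=f(x,y,z)$ in $\p(1,1,2,3)$ and $\p(1,1,1,2)$, respectively. The map $\nu\colon w\mapsto-w$ is the \emph{Bertini} or the \emph{Geiser involution}. It acts as $-1$ on $V$, since $S_\C/\nu$ has Picard rank $1$. The curve $F(\nu)$ is a smooth intersection of a quadric cone with a cubic, or a smooth plane quartic. So it is a canonical curve of genus $4$ or $3$, and is not hyperelliptic.

\begin{definition}
Let $S$ be a smooth surface in $\p_\R(1,1,1,2)$ of the form
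\begin{equation}\label{eq:K}
w^2=-(y^2+a_0x^2+a_1xz+a_2z^2)^2\pm xz(x-z)(x-sz),\qquad a_0>0,\ s>1,
\end{equation}
such that the real locus of the branch quartic is one oval or two nested ovals. Then $y\mapsto-y$ is called a \emph{Kowalevskaya involution}.
\end{definition}

The quotient of \eqref{eq:K} is birational to $w^2+u^2=\pm x(x-1)(x-s)$. By Lemma~\ref{lem:conics}, a Kowalevskaya involution has $q=2$.

\begin{proposition}\label{prop:K}
If $d\leqslant2$ and $\tau\ne\nu$, then $d=2$, the involution $\tau$ is a Kowalevskaya involution, and $F(\tau)$ has genus $1$.
\end{proposition}

\begin{proof}
The involution $\tau$ acts on the anticanonical ring and commutes with $\nu$, so we may assume that it multiplies each of $x,y,z,w$ by $\pm1$. If $d=1$, then it fixes $z$, since $f$ contains the monomial $z^3$. Rescale by $-1$ and permute the coordinates of weight $1$ if necessary. Then $\tau=\rho$ or $\tau=\nu\rho$, where $\rho$ changes the sign of $y$ only. If $d=1$, then $\nu\rho$ is the map $x\mapsto-x$. So, after interchanging $x$ and $y$ if necessary, we may assume that $\tau=\nu\rho$ when $d=1$.

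The locus $S^\rho$ consists of the curve $E=\{y=0\}\in|-K_S|$ and at most three points. These are given by $x=w=0$ if $d=1$, and by $x=z=0$ if $d=2$. The support of $E$ is connected and smooth, and $K_S$ is primitive, so $E$ is a smooth curve of genus $1$. By \eqref{eq:Lef}, we have $\tr(\rho|V)\leqslant0$.

Suppose that $\tau=\nu\rho$. Then $\tr(\tau|V)\geqslant0$, so $\sigma$ and $\rho$ act in the same way on $\Pic(S_\C)$ by Lemma~\ref{lem:trace}. By Theorem~\ref{thm:Com}, the del Pezzo surface $S$ has a real birational morphism onto the plane or a quadric. The contracted $(-1)$-curves are determined by their classes and are permuted by $\sigma$, hence by $\rho$. So $\rho$ descends to an involution of the plane or of a quadric that fixes the irrational image of $E$ pointwise. This is absurd.

Thus $d=2$, $\tau=\rho$ and $F(\tau)=E$. The form $f$ is even in $y$, and it contains $y^4$ because the branch quartic is smooth. Completing the square, we get
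\[
w^2=\kappa\big(y^2+g_2(x,z)\big)^2+g_4(x,z),\qquad\kappa=\pm1,
\]
where $g_4$ has four distinct roots, again by smoothness. Over a root $\xi$, the preimage of the line $[x:z]=\xi$ is $L+\nu L$, where $L$ is the $\tau$-invariant curve $w=\sqrt\kappa\,(y^2+g_2)$. The divisor $L+\sigma L$ is $\Gamma$-invariant of degree $2$. So it lies in $|-K_S|$, that is, it is the preimage of a line. Hence $\sigma L=\nu L$, which means that $\xi$ is real and $\kappa=-1$.

Now $[x:z]$ is defined on all of $S(\R)$ and maps it into $\{g_4\geqslant0\}$, a union of two disjoint arcs. The image is connected, so it misses some root $\xi$. Then $g_2(\xi)>0$, since otherwise $w=y^2+g_2=0$ would give a real point over $\xi$. Move $\xi$ to $z=0$, and the other roots to $x/z=0,1,s$ with $s>1$. After rescaling $x$ and $z$, we obtain \eqref{eq:K}.

Finally, the image $\{f\geqslant0\}$ of $S(\R)$ in $\p^2(\R)$ is connected and misses the line $z=0$. So it is a disc with holes, bounded by the real locus of the quartic. A line through two holes would meet the quartic in six points. Hence there is at most one hole.
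\end{proof}

\section{De Jonqui\`eres and Iskovskikh involutions}\label{sec:dJ}

In this section $S$ is $\R$-rational, $\pi\colon S\to\p^1_\R$ is a $G$-minimal conic bundle with fibre class $\Phi$, and $\tau$ acts trivially on the base. Diagonalising $\tau$ on the generic fibre, we can write this fibre as
\begin{equation}\label{eq:generic}
x^2-\Delta(t)y^2+f(t)z^2=0,\qquad\tau\colon z\mapsto-z.
\end{equation}
Its quotient is the line with coordinates $[x:y]$. So $S/G$ is rational and $q(\tau)=1$.

\subsection{Special fibres}
By Remark~\ref{rem:local}, the curves fixed by $\tau$ form a smooth double section $C$, given by $z=0$ in \eqref{eq:generic}. A fixed point at which $\pi$ is smooth lies on $C$. At the node of a singular fibre, $\tau$ preserves the Hessian of $\pi$, which leaves two possibilities.
\begin{itemize}
\item It acts as a reflection and exchanges the components. Then the node lies on $C$ and is a ramification point of $C\to\p^1$. We call this a \emph{branch fibre}.
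\item It acts as $-1$ and preserves the components. Then $C$ misses the node and meets both components. By $G$-minimality, the fibre is real, and both $\sigma$ and $\sigma\tau$ exchange its components. We call this a \emph{special fibre}.
\end{itemize}
The cover $C\to\p^1$ is ramified only in the branch fibres. Let $\delta$ be the number of special fibres, $2k$ the number of real branch fibres, and $c$ the number of real branch fibres with conjugate components. Since $S(\R)$ is connected, Lemma~\ref{lem:conics} shows that
\begin{equation}\label{eq:cdelta}
c+\delta=\begin{cases}0&\text{if $\pi$ has a real section,}\\2&\text{otherwise.}\end{cases}
\end{equation}

Suppose that $C$ is geometrically irreducible of genus $g$. Then there are $2g+2+\delta$ singular fibres. The class $K_S+C$ is $\Gamma$-invariant and orthogonal to $\Phi$, so it is proportional to $\Phi$. Intersecting with $C$, we find
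\begin{equation}\label{eq:adjoint}
K_S+C\sim(g-1)\Phi.
\end{equation}

\begin{definition}\label{def:dJ}
Let $C$ be geometrically irreducible of genus $g\geqslant1$, so that $F(\tau)=C$. We call $\tau$ a \emph{de Jonqui\`eres involution} if $\pi$ has a real section, and a \emph{$\delta$-twisted Iskovskikh involution} otherwise. By \eqref{eq:cdelta}, this gives the four classes $\mathfrak{dJ}_g$, $\mathfrak I_g$, $\mathfrak I'_g$, $\mathfrak I''_g$, for which $(\delta,c)$ equals $(0,0)$, $(0,2)$, $(1,1)$, $(2,0)$, respectively.
\end{definition}

\subsection{Rational fixed curves}

\begin{proposition}\label{prop:rational}
If $C$ is geometrically reducible or has genus $0$, then $\tau$ belongs to $\mathfrak L$ or $\mathfrak Q$, or is conjugate to a Trepalin involution.
\end{proposition}

\begin{proof}
Suppose that $C$ is geometrically irreducible of genus $0$. Then $K_S^2=6-\delta$, and \eqref{eq:adjoint} gives $C^2=2-\delta$. Blow up a pair of conjugate points of $C$ if $\delta=0$, a real point of $C$ if $\delta=1$, and nothing if $\delta=2$. For $\delta=1$ a real point exists, because $c=1$. The strict transform of $C$ is a smooth rational curve of self-intersection $0$. So it is a fibre of a real equivariant morphism to $\p^1$. By Remark~\ref{rem:local}, $\tau$ acts non-trivially on the base. Now apply Theorem~\ref{thm:MMP} and Proposition~\ref{prop:T}.

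If $C$ is geometrically reducible, then $\Delta$ is a square in $\C(t)$, so we may take $\Delta=\pm1$ in \eqref{eq:generic}. If $\Delta=1$, we make $f$ constant by rescaling $x-y$. If $\Delta=-1$, then $I(f)$ is the whole circle or an arc, so Lemma~\ref{lem:conics}(2) allows us to take $f=-1$ or $f=t^2-1$ in a suitable coordinate $t$. These substitutions commute with $\tau$. We arrive at a biregular involution of the product of a conic and a line, or of the sphere $x^2+y^2+t^2=1$. Lemma~\ref{lem:quadric} completes the proof.
\end{proof}

\subsection{$G$-birational invariants}
For the rest of the section, $C=F(\tau)$ has genus $g\geqslant1$. Note that $\pi$ is also a real conic bundle structure on $S^\dagger$.

\begin{lemma}\label{lem:psi}
We have $\psi(\tau)>0$ if and only if $\delta=2$.
\end{lemma}

\begin{proof}
Consider a smooth real fibre on which $C$ has no real point. In a suitable complex coordinate, $\tau(v)=-v$ and $\sigma(v)=a/\bar v$ with $a\in\R^*$. So this fibre meets exactly one of $S(\R)$ and $S^\dagger(\R)$.

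Let $\delta=2$, and let $A$ be the closure of $\p^1(\R)\setminus\pi(S(\R))$. It is an arc with the special fibres over its ends. The curve $C$ has no real point over $A$, so $A\subset\pi(S^\dagger(\R))$. Since $\sigma\tau$ exchanges the components of the special fibres, Lemma~\ref{lem:conics} shows that $A$ is the image of a component of $S^\dagger(\R)$. This component misses $C$.

Conversely, let $A$ be the image of a component of $S^\dagger(\R)$ that misses $C$. Then $S(\R)$ is empty over a general point of $A$, so $A$ is not the whole circle. The fibres over its two ends are singular, and their nodes belong to our component. So these nodes are not on $C$, and both fibres are special.
\end{proof}

\begin{lemma}\label{lem:crepant}
Let $S_1$ and $S_2$ be two conic bundles as in Definition~\ref{def:dJ}. Every $G$-birational map $S_1\dashrightarrow S_2$ is resolved by equivariant morphisms $\alpha_i\colon W\to S_i$ that blow up only fixed points of $\tau$.
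\end{lemma}

\begin{proof}
Let $W$ be the minimal resolution of the graph, so that no $(-1)$-curve is contracted by both $\alpha_1$ and $\alpha_2$. Let $C_W\subset W$ be the common strict transform of the two fixed curves. By \eqref{eq:adjoint},
\[
K_W+C_W\sim(g-1)\alpha_i^*\Phi_i+E_i.
\]
Since the fixed curve of $S_i$ is smooth, $E_i$ is the sum of the total transforms of those blown-up points that are not on its strict transform. The divisor $E_i$ is effective and $\alpha_i$-exceptional, and $|(g-1)\Phi_i|$ is base point free. So $E_i$ is the fixed part of $|K_W+C_W|$, and $E_1=E_2$.

Call this divisor $E$, and suppose that $E\ne0$. Then $(K_W+C_W)\cdot E=E^2<0$, so $K_W\cdot D<0$ for some component $D$ of $E$. Such a $D$ is a $(-1)$-curve contracted by both morphisms, a contradiction. Hence $E=0$, and all the blown-up points lie on the fixed curve.
\end{proof}

\begin{proposition}\label{prop:c}
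The integer $c-k$ depends only on the conjugacy class of the involution. The same holds for $c$ if $g\geqslant2$, and for the parity of $c$ if $g=1$.
\end{proposition}

\begin{proof}
The real locus of a smooth fibre has Euler characteristic $0$. That of a real singular fibre has Euler characteristic $1$ if the components are conjugate, and $-1$ if they are real. Passing from $\sigma$ to $\sigma\tau$ interchanges these two types for a branch fibre, and changes nothing for a special fibre. Hence
\[
\chi(S(\R))-\chi(S^\dagger(\R))=2c-2(2k-c)=4(c-k).
\]
Blowing up a real fixed point lowers both Euler characteristics by $1$. Blowing up a pair of conjugate fixed points changes neither. So $c-k$ is an invariant by Lemma~\ref{lem:crepant}.

If $g\geqslant2$, then $2k$ is the number of real Weierstrass points of $C$. If $g=1$, then $C$ is given by $w^2=P(t_0,t_1)$ for a quartic form $P$ with $2k$ real roots. In this case $C(\R)$ has one component if $k=1$, and zero or two components if $k\in\{0,2\}$. So the real curve $C$ determines $k$ when $g\geqslant2$, and the parity of $k$ when $g=1$.
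\end{proof}

\section{Classification}

\subsection{Proof of Main Theorem: classification}
Take a regularisation $(S,\tau)$ as in Theorem~\ref{thm:MMP}. Suppose that $S$ is a del Pezzo surface with $\Pic(S)^G\simeq\Z$. We saw in Section~\ref{sec:dP} that its degree is $9$, $8$, $4$, $2$ or $1$. In degrees $9$ and $8$ we get $\mathfrak L$ or $\mathfrak Q$ by Lemma~\ref{lem:quadric}. In degrees $1$ and $2$ we get $\mathfrak B_4$, $\mathfrak G_3$ or $\mathfrak K_1$ by Proposition~\ref{prop:K}. In degree $4$ we pass to a conic bundle by Proposition~\ref{prop:dP4}.

Now let $S$ be a $G$-minimal conic bundle. If $\tau$ acts trivially on the base and fixes an irrational curve, then it lies in one of the four classes of Definition~\ref{def:dJ}. Otherwise, by Propositions~\ref{prop:T} and~\ref{prop:rational}, it belongs to $\mathfrak L$ or $\mathfrak Q$, or is conjugate to a Trepalin involution. In the last case, Lemma~\ref{lem:Tmodel} provides the required regularisation.

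\subsection{Proof of Main Theorem: conjugation}
We use the invariants of Lemma~\ref{lem:invariants}. For the classes with $F(\tau)=\varnothing$, Lemmas~\ref{lem:quadric} and~\ref{lem:Tmodel} give the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|}
\hline
 & \mathfrak Q & \mathfrak L & \mathfrak T_{4n} & \mathfrak T'_{4n+2} & \mathfrak T''_{4n}\\ \hline\hline
\psi & 0 & 1 & >0 & >0 & >0\\ \hline
(q,\mu) & & (1,1) & (n,2) & (n+1,1) & (n+1,0)\\ \hline
\end{array}
\]
Since $n\geqslant1$, these classes are pairwise disjoint.

Among the remaining classes, $\mathfrak B_4$ and $\mathfrak G_3$ are singled out by their non-hyperelliptic fixed curves. The class $\mathfrak K_1$ has $q=2$, whereas $q=1$ on $\mathfrak{dJ}_g$, $\mathfrak I_g$, $\mathfrak I'_g$ and $\mathfrak I''_g$. For these four, $g$ is the genus of $F(\tau)$, and only $\mathfrak I''_g$ has $\psi>0$ by Lemma~\ref{lem:psi}. Finally, $c$ equals $0$, $2$, $1$ on $\mathfrak{dJ}_g$, $\mathfrak I_g$, $\mathfrak I'_g$, respectively. By Proposition~\ref{prop:c}, the only two classes that can meet are $\mathfrak{dJ}_1$ and $\mathfrak I_1$. The next example shows that they do, and completes the proof.

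\begin{example}[\cite{CMYZ}]\label{ex:overlap}
Let $\tau$ be the deck involution of the double cover of $\p^1_\R\times\p^1_\R$ given by
\[
z^2=(x_0^2+x_1^2)y_0^2-(x_0^2+2x_1^2)y_1^2=(y_0^2-y_1^2)x_0^2+(y_0^2-2y_1^2)x_1^2.
\]
Each projection is a conic bundle with four singular fibres, and $\tau$ exchanges the components of all of them. So both are $G$-minimal, with $g=1$ and $\delta=0$. The projection to $[x_0:x_1]$ is surjective on real points, so the surface is $\R$-rational and $\tau\in\mathfrak{dJ}_1$. The other projection has no real point over $[0:1]$, so $\tau\in\mathfrak I_1$.
\end{example}

\section{Proof of the Corollary}

For $g=1$ we have $0\leqslant k\leqslant2$. Hence the invariant $c-k$ of Proposition~\ref{prop:c} is non-positive on $\mathfrak{dJ}_1$ and non-negative on $\mathfrak I_1$. Consider the conic bundles
\[
S_\pm\colon\quad x^2\pm y^2=(t_1^4-t_0^4)z^2,\qquad\tau\colon y\mapsto-y.
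\]
Each has four singular fibres, whose components are exchanged by $\tau$. So both are $G$-minimal, with $g=1$, $\delta=0$ and $k=1$. The real locus of $S_-$ maps onto the whole circle, and that of $S_+$ onto the arc $[-1,1]$. Both surfaces are therefore $\R$-rational by Theorem~\ref{thm:Com}. The involution of $S_-$ lies in $\mathfrak{dJ}_1$ and has $c-k=-1$, so it is not in $\mathfrak I_1$. The involution of $S_+$ lies in $\mathfrak I_1$ and has $c-k=1$, so it is not in $\mathfrak{dJ}_1$.\qed

\end{document}
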